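\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{stepx}{Step}
\newenvironment{step}[1]{\renewcommand\thestepx{#1}\stepx}{\endstepx}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
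\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
\newcommand{\Pres}[1]{\llbracket #1 \rrbracket}
\newcommand{\Span}[1]{\langle #1 \rangle}

\title{A short proof of the presentation for the symmetric kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minahan and Putman found a presentation for a representation of $\Sp_{2g}(\Z)$
that arises in the second homology of the Torelli group.  We give a short proof of
their theorem and extend it from $g \geq 4$ to the optimal range $g \geq 3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

The main theorem of Minahan--Putman's paper \cite{MP} identifies a vector space that has
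infinitely many generators and relations with an explicit finite-dimensional representation
of $\Sp_{2g}(\Z)$.  It is the algebraic input to their calculation of the second rational
homology of the Torelli group \cite{MPAbelian, MPH2}, and its proof is a long
sequence of calculations.  In this paper we prove it by viewing the generators as
points of a flag variety.

\subsection{Symmetric kernel}

Let $H = \Q^{2g}$, with its lattice $H_{\Z} = \Z^{2g}$ and standard symplectic form $\omega$.
Let $U$ be the quotient of $\wedge^2 H$ by the line spanned by
$a_1 \wedge b_1 + \cdots + a_g \wedge b_g$, where $\{a_1,b_1,\ldots,a_g,b_g\}$ is any
symplectic basis.  The formula
\[\fc(x \wedge y,z \wedge w) = \omega(x,z)\, y \cdot w - \omega(x,w)\, y \cdot z
  - \omega(y,z)\, x \cdot w + \omega(y,w)\, x \cdot z\]
defines an alternating bilinear map $\fc\colon U \times U \rightarrow \Sym^2(H)$.  The
\emph{symmetric kernel} $\cK_g$ is the kernel of the induced map
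$U \otimes U \rightarrow \Sym^2(H)$.  Two elements $\kappa_1,\kappa_2 \in U$ are
\emph{sym-orthogonal} if $\fc(\kappa_1,\kappa_2)=0$.

\subsection{The presentation}

A \emph{symplectic pair} is a bivector $a \wedge b$ with $a,b \in H_{\Z}$ and $\omega(a,b)=1$.
We use the same name and notation for its image in $U$.

\begin{definition}
\label{definition:kg}
Let $\fK_g$ be the $\Q$-vector space presented as follows.
\begin{itemize}
\item \textbf{Generators}.  A symbol $\Pres{\kappa_1,\kappa_2}$ whenever $\kappa_1,\kappa_2 \in U$
are sym-orthogonal and at least one of them is a symplectic pair.
\item \textbf{Relations}.  For each symplectic pair $\sigma$, the maps
$\kappa \mapsto \Pres{\sigma,\kappa}$ and $\kappa \mapsto \Pres{\kappa,\sigma}$ are
linear on the space of all $\kappa \in U$ that are sym-orthogonal to $\sigma$.
\end{itemize}
\end{definition}

The group $\Sp_{2g}(\Z)$ acts on $\fK_g$, and there is an equivariant \emph{linearization map}
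$\Phi\colon \fK_g \rightarrow \cK_g$ with
$\Phi(\Pres{\kappa_1,\kappa_2}) = \kappa_1 \otimes \kappa_2$.  We will prove:

\begin{maintheorem}
\label{maintheorem:presentation}
If $g \geq 3$, then $\Phi\colon \fK_g \rightarrow \cK_g$ is an isomorphism.
\end{maintheorem}

\subsection{Alternating and symmetric versions}

Let $\fK_g^a$ and $\fK_g^s$ be the quotients of $\fK_g$ by the relations
$\Pres{\kappa_2,\kappa_1} = -\Pres{\kappa_1,\kappa_2}$ and
$\Pres{\kappa_2,\kappa_1} = \Pres{\kappa_1,\kappa_2}$, respectively.  Let $\cK_g^a$ be the kernel
of the map $\wedge^2 U \rightarrow \Sym^2(H)$ induced by $\fc$.  Theorem
\ref{maintheorem:presentation} is equivalent to:

\begin{maintheorem}
\label{maintheorem:altsym}
If $g \geq 3$, then $\Phi$ induces isomorphisms $\fK_g^a \cong \cK_g^a$ and
$\fK_g^s \cong \Sym^2(U)$.
\end{maintheorem}

For $g \geq 4$, these are Theorems F and G of \cite{MP}.  Genus $3$ is left open there.

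\begin{remark}
Both theorems fail for $g=2$.  In that case only the multiples of a symplectic pair $\sigma$
are sym-orthogonal to $\sigma$ (see the proof of Lemma \ref{lemma:generators}).  Each generator
and each relation thus involves a single line $\ell = \Q \sigma$ in $U$.  It follows that
$\fK_2$ and $\fK_2^s$ surject onto $\bigoplus_{\ell} \ell \otimes \ell$, which is
infinite-dimensional.
\end{remark}

\subsection{Idea of proof}

A pair of orthogonal planes $V,W$ in $H$ is the same thing as a flag $V \subset W^{\perp}$.
Suppose we know that the generator of $\fK_g$ attached to such a pair depends algebraically on it.
The two families of relations then define a $\fK_g$-valued section of a line bundle on the flag
variety, one family where $V$ is nondegenerate and the other where $W$ is nondegenerate.
The remaining locus has codimension at least $2$, so the section extends.  By the Borel--Weil
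theorem it is bilinear, and this gives the inverse of $\Phi$.

To get the algebraic dependence, we show that transvections act unipotently on $\fK_g$, and then
that their logarithms define an action of the symplectic Lie algebra.

\subsection{Previous work}

The proof in \cite{MP} occupies Parts 2--4 of that paper.  It enlarges the presentation, treats
$\fK_g^a$ and $\fK_g^s$ separately, and in each case checks that the span of an explicit set is
preserved by generators of $\Sp_{2g}(\Z)$.  We use none of its results.  Our elementary Lemma
\ref{lemma:generators} does appear there, and two of our manipulations have precursors there:
expanding $\Pres{\sigma,\sigma}$ in different symplectic bases (their ``$\Theta$-linearity''),
and adding an identity to its sign-reversed version (the proof of their Theorem C).

The idea of passing through unipotence of transvections is due to Gaifullin \cite{Gaifullin}, who
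applied it to the homology of Torelli groups.  He proved for $g \geq 2$ that a finitely generated
representation of $\Sp_{2g}(\Z)$ on which transvections are unipotent of bounded index
is finite-dimensional and algebraic.  According to \cite{GaifullinThree}, Harman independently
proved a finiteness statement of this kind.  Proposition \ref{proposition:algebraic} below is
essentially Gaifullin's criterion.  His proof rests on Tavgen's bounded generation theorem
\cite{Tavgen}, and we give a direct argument that avoids it.  Taking logarithms of unipotent elements is a
classical tool in rigidity theory; see \cite[\S 16]{BMS} and \cite{Steinberg}.  Lemma
\ref{lemma:parallelogram} belongs to the theory of functional equations assumed only for
orthogonal vectors, which is surveyed in \cite{Sikorska}.

\subsection{Notation and conventions}

From now on $g \geq 3$ and $\Gamma = \Sp_{2g}(\Z)$.  Given a symplectic basis
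$\{a_1,b_1,\ldots,a_g,b_g\}$ for $H_{\Z}$, we write $\sigma_i = a_i \wedge b_i$.  Symplectic
pairs $a \wedge b$ and $a' \wedge b'$ are \emph{orthogonal} if $\Span{a,b}$ and $\Span{a',b'}$ are
orthogonal.  Equivalently, they are $\sigma_1$ and $\sigma_2$ for some symplectic basis for
$H_{\Z}$.  The \emph{transvection} along $v \in H_{\Z}$ is $T_v(h) = h + \omega(v,h) v$.
Transvections generate $\Gamma$; see \cite[\S 6.1]{FarbMargalit}.

\subsection{Outline}

The linear algebra we need is in \S \ref{section:operators}.  We prove unipotence in
\S \ref{section:unipotent} and algebraicity in \S \ref{section:algebraic}.  The flag variety
enters in \S \ref{section:flag}, and the theorems are deduced in \S \ref{section:proof}.

\section{Preliminaries: bivectors as operators}
\label{section:operators}

\subsection{The contraction is a commutator}

Identify $H \otimes H$ with $\End(H)$ by setting $(x \otimes y)(h) = \omega(x,h) y$.  Writing
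$A^{\ast}$ for the $\omega$-adjoint of $A$, we have
\[(x \otimes y)^{\ast} = -y \otimes x \quad \text{and} \quad
  (x \otimes y)(z \otimes w) = \omega(x,w)\, z \otimes y.\]
Set $x \wedge y = x \otimes y - y \otimes x$ and $x \cdot y = x \otimes y + y \otimes x$.  Then
$\wedge^2 H$ is the space of self-adjoint operators, and $\Sym^2(H)$ is the Lie algebra $\fsp(H)$.
A symplectic pair $a \wedge b$ is the orthogonal projection onto $\Span{a,b}$, so
$\sigma_1 + \cdots + \sigma_g = 1$ and $U = (\wedge^2 H)/\Q 1$.  Also, $T_v = 1 + v \otimes v$.
Multiplying out gives
\begin{equation}
\label{eqn:product}
(x \wedge y)(z \wedge w) = \omega(x,w)\, z \otimes y - \omega(x,z)\, w \otimes y
 - \omega(y,w)\, z \otimes x + \omega(y,z)\, w \otimes x.
\end{equation}
Subtracting this from its adjoint, we find that
\begin{equation}
\label{eqn:commutator}
\fc(A,B) = (AB)^{\ast} - AB = BA - AB \quad \text{for $A,B \in \wedge^2 H$}.
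\end{equation}

\subsection{Lifting the symmetric kernel}

Let $\mu\colon \wedge^2 H \otimes \wedge^2 H \rightarrow \End(H)$ be the multiplication map and
let $\tK_g = \ker(\mu)$.  Let $\pi\colon \wedge^2 H \otimes \wedge^2 H \rightarrow U \otimes U$ be
the projection.

\begin{lemma}
\label{lemma:lift}
We have $\pi(\tK_g) = \cK_g$ and
$\tK_g \cap \ker(\pi) = \{A \otimes 1 - 1 \otimes A \mid A \in \wedge^2 H\}$.
\end{lemma}
\begin{proof}
By \eqref{eqn:commutator}, we have $\pi(\zeta) \in \cK_g$ exactly when $\mu(\zeta)$ is self-adjoint.
This holds for $\zeta \in \tK_g$.  Conversely, if it holds then $\zeta - 1 \otimes \mu(\zeta)$ lies in
$\tK_g$ and projects to $\pi(\zeta)$.  Finally, $\ker(\pi)$ consists of the elements
$A \otimes 1 + 1 \otimes B$, and $\mu$ takes such an element to $A+B$.
\end{proof}

\subsection{Generators}

\begin{lemma}
\label{lemma:generators}
The space $\wedge^2 H$ is spanned by symplectic pairs.  The space $\fK_g$ is spanned by the
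elements $\Pres{\sigma,\tau}$ with $\sigma$ and $\tau$ orthogonal symplectic pairs, and these form
a single $\Gamma$-orbit.
\end{lemma}
\begin{proof}
Fix a symplectic basis for $H_{\Z}$.  If $y$ is a basis vector other than $a_i$ and $b_i$, then
\[a_i \wedge y = a_i \wedge (b_i+y) - \sigma_i \quad \text{and} \quad
  y \wedge b_i = (a_i+y) \wedge b_i - \sigma_i.\]
This proves the first assertion.  Letting $V_1 = \Span{a_1,b_1} \subset H$, it also shows that
$\wedge^2 V_1^{\perp}$ is spanned by symplectic pairs orthogonal to $\sigma_1$.

The self-adjoint operators that commute with the projection $\sigma_1$ form the space
$\Q \sigma_1 \oplus \wedge^2 V_1^{\perp}$, and $\sigma_1 = -(\sigma_2+\cdots+\sigma_g)$ in $U$.
By \eqref{eqn:commutator}, the elements of $U$ that are sym-orthogonal to $\sigma_1$ are therefore those in the image
of $\wedge^2 V_1^{\perp}$.  The relations now express every $\Pres{\sigma_1,\kappa}$ and
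$\Pres{\kappa,\sigma_1}$ in terms of the indicated elements.  To finish, note that
every symplectic pair is $\sigma_1$ for some symplectic basis, and $\Gamma$ is transitive on
symplectic bases.
\end{proof}

\section{Symmetric kernel I: transvections are unipotent}
\label{section:unipotent}

Let $M$ be a representation of $\Gamma$.  Say that $\gamma \in \Gamma$ is \emph{unipotent on}
$m \in M$ if $(\gamma-1)^n m = 0$ for some $n$, and is \emph{locally unipotent} if this holds for every
$m \in M$.  In an abelian subgroup of $\Gamma$, the elements that are unipotent on a given $m$ form
a subgroup.  This follows from the identities $\gamma\gamma'-1 = (\gamma-1)\gamma' + (\gamma'-1)$ and
$\gamma^{-1}-1 = -\gamma^{-1}(\gamma-1)$.

\begin{proposition}
\label{proposition:unipotent}
For all $v \in H_{\Z}$, the transvection $T_v$ is locally unipotent on $\fK_g$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:generators}, it is enough to fix a symplectic basis for $H_{\Z}$ and prove that
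$T_v$ is unipotent on $\Pres{\sigma_1,\sigma_2}$.  Changing each $(a_i,b_i)$ by an element of
$\SL_2(\Z)$ does not change the $\sigma_i$, so we can assume that $v \in \Span{a_1,\ldots,a_g}$.

The product of any two of the operators $a_i \otimes a_j$ is zero.  It follows that the elements
\[u_{ii} = 1 + a_i \otimes a_i \quad \text{and} \quad u_{ij} = 1 + a_i \cdot a_j \quad (i \neq j)\]
of $\Gamma$ commute, and that $T_v$ lies in the group they generate.  It thus suffices to prove
that each $u_{ij}$ is unipotent on $\Pres{\sigma_1,\sigma_2}$.  The first step below handles all of them except
$u_{12}$.

\begin{step}{1}
If $k \neq \ell$ and $\{i,j\} \neq \{k,\ell\}$, then $(u_{ij}-1)^2 \Pres{\sigma_k,\sigma_{\ell}} = 0$.
\end{step}

The element $u_{ii}$ fixes all of $\sigma_1,\ldots,\sigma_g$.  For $i \neq j$, the element $u_{ij}$
fixes all of them but $\sigma_i$ and $\sigma_j$, and $u_{ij}^n$ takes these to
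$\sigma_i + n\, a_i \wedge a_j$ and $\sigma_j + n\, a_j \wedge a_i$.  Under our hypothesis,
$u_{ij}^n$ therefore fixes one entry of $\Pres{\sigma_k,\sigma_{\ell}}$ and changes the other by an affine
function of $n$.  By the relations, $u_{ij}^n \Pres{\sigma_k,\sigma_{\ell}}$ is an affine function of
$n$, so its second difference vanishes.

\begin{step}{2}
The element $u_{12}$ is unipotent on $\Pres{\sigma_1,\sigma_2}$.
\end{step}

Set $m = (u_{12}-1)^2 \Pres{\sigma_1,\sigma_2}$.  By Step 1, the element $u_{13}$ is unipotent on $m$.
Since $\Pres{\sigma_1,\sigma_1} = -\sum_{\ell=2}^g \Pres{\sigma_1,\sigma_{\ell}}$, Step 1 also gives
\[m = -(u_{12}-1)^2 \Pres{\sigma_1,\sigma_1}.\]
Thus $m$ depends only on the basis vectors $a_1$, $b_1$, and $a_2$.  Now pass to the symplectic basis in
which $b_2$ and $a_3$ are replaced by $b_2-b_3$ and $a_2+a_3$.  This leaves $m$ unchanged and replaces
$u_{13}$ by $1 + a_1 \cdot (a_2+a_3) = u_{12} u_{13}$.  Hence $u_{12} u_{13}$ is also unipotent on $m$.
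We conclude that $u_{12}$ is unipotent on $m$, and therefore on $\Pres{\sigma_1,\sigma_2}$.
\end{proof}

\section{Symmetric kernel II: the action is algebraic}
\label{section:algebraic}

\subsection{The parallelogram law}

The following lemma will turn logarithms of transvections into a linear map on $\fsp(H)$.

\begin{lemma}
\label{lemma:parallelogram}
Let $E$ be a $\Q$-vector space and let $D\colon H \rightarrow E$ satisfy
$D(\lambda v) = \lambda^2 D(v)$ for $\lambda \in \Q$.  Assume that
\[\delta(v,w) = D(v+w) + D(v-w) - 2D(v) - 2D(w)\]
vanishes whenever $\omega(v,w)=0$.  Then there is a linear map $d\colon \fsp(H) \rightarrow E$ with
$d(v \otimes v) = D(v)$ for all $v \in H$.
\end{lemma}
\begin{proof}
Suppose that $\Span{v,w}$ is orthogonal to $\Span{v',w'}$ and that $\omega(v,w) = \omega(v',w')$.
Then $v \pm v'$ is orthogonal to $w \mp w'$, so
\[0 = \delta(v+v',w-w') + \delta(v-v',w+w').\]
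The eight terms on the right can be grouped as
\[\sum_{\pm} \Bigl(D\bigl((v+w) \pm (v'-w')\bigr) + D\bigl((v-w) \pm (v'+w')\bigr)
  - 2D(v \pm v') - 2D(w \pm w')\Bigr).\]
Applying the hypothesis to each of the four sums over $\pm$, we get
$0 = 2\delta(v,w) + 2\delta(v',w')$.

Since $g \geq 3$, any pair $(v,w)$ with $\omega(v,w) \neq 0$ is one of three pairs that span mutually
orthogonal planes and have the same value of $\omega$.  Any two of the three values of $\delta$ sum
to zero, so all three vanish.  Thus $\delta = 0$.

We finish with the argument of Jordan--von Neumann \cite{JordanVonNeumann}.  The symmetric function
$\beta(v,w) = \frac{1}{4}(D(v+w)-D(v-w))$ satisfies $\beta(0,w)=0$ and
$\beta(v+v',w) + \beta(v-v',w) = 2\beta(v,w)$.  It is therefore biadditive, and hence $\Q$-bilinear.
Since $\beta(v,v) = D(v)$ and $\fsp(H)$ is the space of symmetric tensors, the lemma follows.
\end{proof}

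\subsection{Algebraicity}

By Lemma \ref{lemma:generators} and Proposition \ref{proposition:unipotent}, the following applies
to $M = \fK_g$.

\begin{proposition}
\label{proposition:algebraic}
Let $M$ be a representation of $\Gamma$ over $\Q$ that is spanned by the orbit of a vector $m$, and on which
every $T_v$ is locally unipotent.  Then $M$ is finite-dimensional, and the action of $\Gamma$ on
$M \otimes \C$ extends to an algebraic representation of $\Sp_{2g}(\C)$.
\end{proposition}
\begin{proof}
For $v \in H_{\Z}$, let $D(v) \in \End(M)$ be the logarithm of the action of $T_v$.  The series defining it
terminates on each vector, $D(v)$ is locally nilpotent, and $T_v$ acts as $e^{D(v)}$.

\begin{step}{1}
There is a Lie algebra homomorphism $d\colon \fsp(H) \rightarrow \End(M)$ with
$d(v \otimes v) = D(v)$ for $v \in H_{\Z}$.
\end{step}

Since $T_{nv} = T_v^{n^2}$, the map $D$ extends uniquely to $H$ with $D(\lambda v) = \lambda^2 D(v)$.
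If $v,w \in H_{\Z}$ are orthogonal, then the transvections along vectors in $\Span{v,w}$ commute and
$T_{v+w} T_{v-w} = T_v^2 T_w^2$.  Taking logarithms verifies the hypothesis of Lemma
\ref{lemma:parallelogram}, which provides a linear map $d$.

For $\gamma \in \Gamma$ we have $\gamma T_v \gamma^{-1} = T_{\gamma(v)}$.  The elements $v \otimes v$ with
$v \in H_{\Z}$ span $\fsp(H)$, so $\gamma\, d(X') = d(\gamma X' \gamma^{-1})\, \gamma$ for all
$X' \in \fsp(H)$.  Taking $X = v \otimes v$ and $\gamma = T_v^n = 1+nX$ gives
\[e^{n\, d(X)}\, d(X') = d\bigl((1+nX) X' (1-nX)\bigr)\, e^{n\, d(X)} \quad \text{for all $n \in \Z$}.\]
On any given vector of $M$, both sides are polynomials in $n$.  Comparing their linear terms, we get
$[d(X),d(X')] = d([X,X'])$.

\begin{step}{2}
The proposition holds.
\end{step}

Choose $v_1,\ldots,v_r \in H_{\Z}$ such that the $v_i \otimes v_i$ form a basis for $\fsp(H)$.  By the
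Poincar\'e--Birkhoff--Witt theorem, the $\fsp(H)$-submodule generated by $m$ is spanned by the vectors
$D(v_1)^{n_1} \cdots D(v_r)^{n_r} m$.  Each $D(v_i)$ is locally nilpotent, so only finitely many of these
are nonzero.  This submodule is preserved by each $T_v^{\pm 1} = e^{\pm D(v)}$ and hence by $\Gamma$, so it
is all of $M$.  Thus $M$ is finite-dimensional.

Since $\Sp_{2g}(\C)$ is semisimple and simply connected, $d$ integrates to an algebraic representation on
$M \otimes \C$.  In it $T_v = \exp(v \otimes v)$ acts as $e^{D(v)}$, so it extends the action of $\Gamma$.
\end{proof}

\section{Symmetric kernel III: the flag variety}
\label{section:flag}

Whether $\Phi$ is an isomorphism can be checked after extending scalars.  For the rest of the paper
we therefore tensor all vector spaces with $\C$, keeping their names.  Symplectic pairs are still required to be
integral.  Fix a symplectic basis for $H_{\Z}$ and let $G = \Sp_{2g}(\C)$.  By \S \ref{section:algebraic},
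the space $\fK_g$ is a finite-dimensional algebraic representation of $G$.

We will use that $\Sp_{2h}(\Z)$ is Zariski dense in $\Sp_{2h}(\C)$ for all $h \geq 1$.  Indeed, its closure contains
the one-parameter groups $1 + t\, v \otimes v$ with $v$ integral, and their tangent vectors span the Lie algebra.

\subsection{Pairs of orthogonal planes}

Let $Y \subset \Gr(2,H) \times \Gr(2,H)$ be the variety of pairs $(V,W)$ of orthogonal planes.  Recording
the flag $V \subset W^{\perp}$ identifies $Y$ with a partial flag variety of $\GL(H)$.  Let
\[C = \{(\alpha,\beta) \mid \text{$0 \neq \alpha \in \wedge^2 V$ and $0 \neq \beta \in \wedge^2 W$
  for some $(V,W) \in Y$}\}.\]
This is a $(\C^{\ast})^2$-bundle over $Y$, so it is smooth and irreducible.  By \eqref{eqn:product}, we have
$\alpha \otimes \beta \in \tK_g$ for $(\alpha,\beta) \in C$.  Call a map $F$ from $C$ to a vector space
\emph{bihomogeneous} if $F(s\alpha,t\beta) = st\, F(\alpha,\beta)$ for $s,t \in \C^{\ast}$.

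We need the Borel--Weil theorem in the following form; see \cite[\S 23.3]{FultonHarris}.  If $E$ is an
irreducible algebraic representation of $\GL_n(\C)$ and $Z \subset \bP(E)$ is the orbit of the highest
weight line, then the restriction map $E^{\ast} \rightarrow \mathrm{H}^0(Z,\cO(1))$ is an isomorphism.

\begin{lemma}
\label{lemma:borelweil}
Every bihomogeneous regular function on $C$ has the form $(\alpha,\beta) \mapsto \psi(\alpha \otimes \beta)$ for a
unique linear map $\psi\colon \tK_g \rightarrow \C$.
\end{lemma}
\begin{proof}
Use $\omega$ to identify the second factor of $\wedge^2 H \otimes \wedge^2 H$ with $\wedge^2 H^{\ast}$.
By \eqref{eqn:product}, up to sign $\mu$ becomes the $\GL(H)$-equivariant contraction
$\wedge^2 H \otimes \wedge^2 H^{\ast} \rightarrow \End(H)$.  By Pieri's formula
\cite[Proposition 15.25]{FultonHarris}, its domain is the sum of three irreducible representations, with highest weights
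\[(1,1,0,\ldots,0,-1,-1), \qquad (1,0,\ldots,0,-1), \qquad (0,\ldots,0).\]
The target is the sum of the last two.  The image of $\mu$ contains both the identity and non-scalar operators, so $\mu$
is surjective and $\tK_g$ is the first summand.

If $\{e_1,\ldots,e_{2g}\}$ is a basis for $H$, then $(e_1 \wedge e_2) \otimes (e_{2g-1}^{\ast} \wedge e_{2g}^{\ast})$
is a highest weight vector of $\tK_g$.  The Pl\"ucker--Segre embedding
$(V,W) \mapsto \wedge^2 V \otimes \wedge^2 W$ thus identifies $Y$ with the orbit of the highest weight line in
$\bP(\tK_g)$.  The sections of $\cO(1)$ on $Y$ are the bihomogeneous regular functions on $C$, so the lemma is
the Borel--Weil theorem for $\tK_g$.
\end{proof}

\subsection{The nondegenerate locus}

Let $C_1$ and $C_2$ be the open subsets of $C$ where $\omega$ is nondegenerate on $V$ and on $W$, respectively.
Their intersection is the orbit of $(\sigma_1,\sigma_2)$ under $G \times (\C^{\ast})^2$.

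\begin{lemma}
\label{lemma:codimension}
The complement of $C_1 \cup C_2$ in $C$ has codimension at least $2$.
\end{lemma}
\begin{proof}
The isotropic planes form a hypersurface in $\Gr(2,H)$.  It is a single $G$-orbit, so it is irreducible.
The projection $(V,W) \mapsto V$ is a fiber bundle with irreducible fibers $\Gr(2,V^{\perp})$, so
$C \setminus C_1$ is an irreducible hypersurface in $C$.  This hypersurface meets $C_2$, since it contains
$(a_1 \wedge a_2, a_3 \wedge b_3)$.  The points of it that lie outside $C_2$ thus form a proper closed subset of it.
\end{proof}

\subsection{Linearizing the generators}

We now come to the main point.

\begin{proposition}
\label{proposition:inverse}
There is a linear map $\Psi\colon \tK_g \rightarrow \fK_g$ with $\Psi(\sigma \otimes \tau) = \Pres{\sigma,\tau}$
for all orthogonal symplectic pairs $\sigma$ and $\tau$.  Moreover, these tensors $\sigma \otimes \tau$ span $\tK_g$.
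\end{proposition}
\begin{proof}
The proof has three steps.

\begin{step}{1}
For $i=1,2$ there is a regular, bihomogeneous, $G$-equivariant map $F_i\colon C_i \rightarrow \fK_g$ with
$F_i(\sigma_1,\sigma_2) = \Pres{\sigma_1,\sigma_2}$.
\end{step}

By symmetry it is enough to construct $F_1$.  Let $V_1 = \Span{a_1,b_1}$.  Its stabilizer in $G$ is
$G_1 = \Sp(V_1) \times \Sp(V_1^{\perp})$.  The relations in $\fK_g$ give a linear map
\[j\colon \wedge^2 V_1^{\perp} \longrightarrow \fK_g, \qquad j(\kappa) = \Pres{\sigma_1,\kappa}
  \text{ for rational $\kappa$}.\]
It commutes with the integer points of $G_1$, and hence by Zariski density with $G_1$.

Consider $(\alpha,\beta) \in C_1$ lying over $(V,W)$.  Choose $\gamma \in G$ with $\gamma(V_1) = V$.  Then
$\gamma^{-1}(\beta) \in \wedge^2 V_1^{\perp}$, and we set
\[F_1(\alpha,\beta) = \tfrac{1}{2}\tr(\alpha)\; \gamma\bigl(j(\gamma^{-1}(\beta))\bigr).\]
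Since $j$ is $G_1$-equivariant, this does not depend on $\gamma$.  It is bihomogeneous and $G$-equivariant, and it
takes the required value since $\tr(\sigma_1)=2$.  Finally, the symplectic Gram--Schmidt process lets us choose $\gamma$ to be
a regular function of $V$ near any given nondegenerate plane, so $F_1$ is regular.

\begin{step}{2}
The map $\Psi$ exists.
\end{step}

The maps $F_1$ and $F_2$ agree at $(\sigma_1,\sigma_2)$, and therefore on its orbit $C_1 \cap C_2$.  They thus glue to a regular
map $F\colon C_1 \cup C_2 \rightarrow \fK_g$.  On a smooth variety, regular functions extend across closed subsets of
codimension at least $2$; see \cite[Proposition II.6.3A]{Hartshorne}.  By Lemma \ref{lemma:codimension}, the map $F$
extends to $C$, where it is still bihomogeneous.  Applying Lemma \ref{lemma:borelweil} to each coordinate of $F$, we get a linear
map $\Psi$ with $F(\alpha,\beta) = \Psi(\alpha \otimes \beta)$.  For $\gamma \in \Gamma$, we then have
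\[\Psi(\gamma(\sigma_1) \otimes \gamma(\sigma_2)) = \gamma(F(\sigma_1,\sigma_2))
  = \Pres{\gamma(\sigma_1),\gamma(\sigma_2)}.\]
This covers all orthogonal symplectic pairs.

\begin{step}{3}
The tensors $\sigma \otimes \tau$ span $\tK_g$.
\end{step}

Let $\psi$ be a linear function on $\tK_g$ that vanishes on all of them.  By Zariski density, $\psi$ vanishes on the $G$-orbit of
$\sigma_1 \otimes \sigma_2$.  Thus $\psi(\alpha \otimes \beta)$ vanishes on $C_1 \cap C_2$, which is dense in $C$.  The
uniqueness in Lemma \ref{lemma:borelweil} gives $\psi = 0$.
\end{proof}

\section{Symmetric kernel IV: proofs of Theorems \ref{maintheorem:presentation} and \ref{maintheorem:altsym}}
\label{section:proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:presentation}]
Let $\Psi$ be the map from Proposition \ref{proposition:inverse}.  For any symplectic basis for $H_{\Z}$, we have
\[\sigma_1 \otimes 1 - 1 \otimes \sigma_1
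  = \sum_{\ell=2}^g (\sigma_1 \otimes \sigma_{\ell} - \sigma_{\ell} \otimes \sigma_1).\]
Since $\sigma_2 + \cdots + \sigma_g = -\sigma_1$ in $U$, the map $\Psi$ takes this to
\[\Pres{\sigma_1,-\sigma_1} - \Pres{-\sigma_1,\sigma_1}
  = -\Pres{\sigma_1,\sigma_1} + \Pres{\sigma_1,\sigma_1} = 0.\]
Symplectic pairs span $\wedge^2 H$, so $\Psi$ vanishes on $A \otimes 1 - 1 \otimes A$ for every $A \in \wedge^2 H$.
By Lemma \ref{lemma:lift}, it descends to a map $\overline{\Psi}\colon \cK_g \rightarrow \fK_g$.

For orthogonal symplectic pairs $\sigma$ and $\tau$, the maps $\Phi$ and $\overline{\Psi}$ interchange
$\Pres{\sigma,\tau}$ and $\pi(\sigma \otimes \tau)$.  The former elements span $\fK_g$ by Lemma \ref{lemma:generators}, and the latter
span $\cK_g$ by Proposition \ref{proposition:inverse} and Lemma \ref{lemma:lift}.  Thus $\Phi$ and $\overline{\Psi}$ are inverse
isomorphisms.
\end{proof}

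\begin{proof}[Proof of Theorem \ref{maintheorem:altsym}]
Swapping the two entries gives involutions $\iota$ of $\fK_g$ and $\cK_g$, and $\Phi$ commutes with $\iota$.
It therefore induces isomorphisms between the cokernels of $\iota+1$ and between the cokernels of $\iota-1$.  For $\fK_g$, these
cokernels are $\fK_g^a$ and $\fK_g^s$.  Since $\fc$ is alternating we have $\cK_g = \cK_g^a \oplus \Sym^2(U)$, so for $\cK_g$ they are
$\cK_g^a$ and $\Sym^2(U)$.
\end{proof}

\end{document}
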